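# A Short Proof of the Hardness of Gromov–Wasserstein

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breitung, Gervens, and Pörzgen recently showed that the $p$-Gromov–Wasserstein distance is NP-hard to compute for every $1\le p\le\infty$, even between uniformly weighted graphs of the same order. We prove their theorem in about one page, by reduction from Independent Set. The argument uses the inequality $|x|^p\ge x$ for integers $x$ and the fact that each row of an $n\times n$ doubly stochastic matrix has an entry of at least $1/n$. Our hard instances have diameter at most two for finite $p$ and at most three for $p=\infty$.

## 1 Introduction

The Gromov–Wasserstein distances of Mémoli [5, 6] compare two weighted metric spaces by asking how well a coupling of their measures can preserve distances. They apply in particular to connected graphs, equipped with the shortest-path metric and the uniform measure. Computing them is a non-convex quadratic program [4], but this alone does not imply NP-hardness, and the first proof of hardness appeared only in 2026 [1].

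**From Bijections to Couplings.** A reduction usually encodes a solution as a bijection between two vertex sets. The obstacle is soundness: a fractional coupling can be cheaper than every bijection. Previous proofs either track the fractional mass through the construction or choose metrics for which some optimal coupling is a bijection.

**Our Results.** We give a proof of the following theorem that needs neither technique.

**Theorem 1** ([1, Theorem 4]). *For every $1\le p\le\infty$, the $p$-Gromov–Wasserstein distance is NP-hard to compute, already between two connected simple graphs of the same order with uniform measures.*

The idea for finite $p$ is that the *signed* distortion has the same total under all couplings. After subtracting this constant, the objective is a sum of nonnegative terms. In a YES-instance, a bijection makes all of them vanish. In a NO-instance, it suffices to find a single positive term, and we find it by looking at the largest entry in each row of the coupling. The same choice of entries settles $p=\infty$.

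### Related Work

For finite $p$, Breitung, Gervens, and Pörzgen [1] reduce from Three-Partition. They encode the numbers by paths and cycles and attach a large clique as an anchor. Three estimates then control the mass moved between layers, the distortion at the ends of the paths, and the distortion of a path spread over several cycles. For $p=\infty$, they round couplings to bijections and apply a second reduction, to trees. That route also gives inapproximability on trees, which is not part of Theorem 1 and which we do not reprove.

Soh [8] independently gave a more elementary proof for $p=2$, by reduction from Hamiltonian Cycle. Building on Vayer and on Ryner, Kronqvist, and Karlsson, he uses eigenvalue bounds to obtain a convex maximisation problem, to which Bauer's principle and Birkhoff's theorem apply. His spaces carry weighted metrics rather than those of simple graphs. Our argument needs none of these tools and covers all $p$.

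Several of our ingredients have precedents. The bound by the signed distortion is, for $p=1$, Mémoli's lower bound by the difference of average distances [6]. Adding a universal vertex to obtain diameter two is standard and is used in [1]. That paper also writes the distortion of a *bijection* into a path as a constant plus a penalty, for $p=1$. Independent sets were linked to quadratic programs by Motzkin and Straus [7], and clique covers to Gromov–Hausdorff distances by Ivanov and Tuzhilin [3]. The only result we use without proof is the NP-hardness of Independent Set.

## 2 Preliminaries

**Graphs.** Graphs are finite, simple, and undirected, and $d_G$ is the shortest-path distance of a connected graph $G$. The problem Independent Set asks whether a graph $F$ has $k$ pairwise non-adjacent vertices. It is NP-hard [2, Problem GT20], and we may assume $2\le k\le |V(F)|$.

**Gromov–Wasserstein Distances.** Let $G,H$ be connected graphs with vertex sets $V,W$ of size $n$. The couplings of the two uniform measures are the matrices $Q/n$, where $Q\in\mathbb R_{\ge0}^{V\times W}$ is *doubly stochastic*, that is, all its row and column sums are one. We identify a bijection $V\to W$ with its permutation matrix. For $1\le p<\infty$, put

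$$
c_p(Q)=\sum_{v,v'\in V}\ \sum_{w,w'\in W}\big|d_H(w,w')-d_G(v,v')\big|^p\,Q(v,w)\,Q(v',w').
$$

Let $c_\infty(Q)$ be the maximum of $|d_H(w,w')-d_G(v,v')|$ subject to $Q(v,w)>0$ and $Q(v',w')>0$. Write $c_p(G,H)$ for the minimum of $c_p(Q)$ over all doubly stochastic $Q$. The $p$-Gromov–Wasserstein distance is then

$$
\mathsf{GW}_p(G,H)=\frac12\left(\frac{c_p(G,H)}{n^2}\right)^{1/p}\quad(p<\infty),
\qquad
\mathsf{GW}_\infty(G,H)=\frac12\,c_\infty(G,H).
$$

The exponent $p$ is fixed. Since the distance may be irrational, computing it means computing it to a requested precision. We show that inverse-polynomial precision is already hard. For rational $p$ and $p=\infty$, we also obtain a many-one reduction to the problem of deciding whether $\mathsf{GW}_p(G,H)\le q$ for a given rational $q$.

## 3 Hardness of Gromov–Wasserstein

**The Construction.** Given an instance $(F,k)$ of Independent Set, obtain $H$ from $F$ by adding $k$ new vertices, each adjacent to all other vertices. Then $H$ has diameter at most two and order $n\ge2k$. Since $k\ge2$, it has an independent set of size $k$ if and only if $F$ does.

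The other graph consists of an independent set $K$ of $k$ vertices and a clique on $n-k\ge k$ vertices. We connect the two parts in one of two ways.

- In $G_2$, every vertex of $K$ is adjacent to the whole clique.
- In $G_3$, every vertex of $K$ is adjacent to one clique vertex, and these $k$ neighbours are distinct.

In $G_t$, distinct vertices of $K$ are at distance exactly $t$. Every other pair of distinct vertices is at distance one in $G_2$, and at distance one or two in $G_3$. Finally, define the integer

$$
T=\sum_{w,w'\in W}d_H(w,w')-\sum_{v,v'\in V}d_{G_2}(v,v').
$$

**Theorem 2.** *Let $H$ be a graph of order $n$ and diameter at most two, let $2\le k\le n/2$, and let $1\le p<\infty$. Define $G_2$, $G_3$, and $T$ as above.*

1. *If $H$ has an independent set of size $k$, then $c_p(G_2,H)=T$ and $c_\infty(G_3,H)\le1$.*
2. *Otherwise, $c_p(G_2,H)\ge T+2/n^2$ and $c_\infty(G_3,H)\ge2$.*

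*Proof.* For $v,v'\in V$ and $w,w'\in W$, abbreviate $x=d_H(w,w')-d_{G_2}(v,v')$. Let $Q$ be doubly stochastic. Since its row and column sums are one, we have $\sum x\,Q(v,w)Q(v',w')=T$. Hence, for the pair $(G_2,H)$,

$$
c_p(Q)=T+\sum_{v,v'\in V}\ \sum_{w,w'\in W}\big(|x|^p-x\big)\,Q(v,w)\,Q(v',w'). \tag{1}
$$

As $x$ is an integer, the coefficient $|x|^p-x$ is nonnegative. It is zero if $x\in\{0,1\}$ and at least two if $x\le-1$. In particular, $c_p(Q)\ge T$.

**Completeness.** Let $\pi\colon V\to W$ be any bijection that maps $K$ onto an independent set of $H$. The distances compare as follows.

| Pair $v,v'$ | $d_H(\pi(v),\pi(v'))$ | $d_{G_2}(v,v')$ | $d_{G_3}(v,v')$ |
|---|---|---|---|
| equal | 0 | 0 | 0 |
| distinct, both in $K$ | 2 | 2 | 3 |
| any other | 1 or 2 | 1 | 1 or 2 |

For $G_2$, we have $x\in\{0,1\}$ in every case, so (1) gives $c_p(\pi)=T$. For $G_3$, the two distances differ by at most one in every case, so $c_\infty(\pi)\le1$.

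**Soundness.** Suppose that $H$ has no independent set of size $k$, and let $Q$ be doubly stochastic. For each $v\in K$, choose $w_v\in W$ with $Q(v,w_v)\ge1/n$. These $k$ choices cannot be pairwise distinct and non-adjacent. Thus there are distinct $v,v'\in K$ with

$$
d_H(w_v,w_{v'})\le1 .
$$

In $G_2$, the vertices $v,v'$ are at distance two. The term of (1) indexed by $v,v',w_v,w_{v'}$ therefore has $x\le-1$ and contributes at least $2/n^2$. All other terms are nonnegative, so $c_p(Q)\ge T+2/n^2$.

In $G_3$, the vertices $v,v'$ are at distance three, so $c_\infty(Q)\ge 3-1=2$. ∎

*Proof of Theorem 1.* The graphs $H,G_2,G_3$ and the integer $T$ are computable in polynomial time. By Theorem 2, each of the following statements is equivalent to $(F,k)$ being a YES-instance:

$$
n^2\big(2\,\mathsf{GW}_p(G_2,H)\big)^p= T\quad(p<\infty),
\qquad\qquad
\mathsf{GW}_\infty(G_3,H)\le\tfrac12 .
$$

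In a NO-instance, the left-hand sides are at least $T+2/n^2$ and $1$, respectively. Inverse-polynomial precision therefore separates the two cases. Appendix A spells out the routine handling of the $p$-th root. ∎

## 4 Concluding Remarks

The witness in the completeness part is a bijection, so the same gaps hold for the bijective distortion distances of [1]. For $p=\infty$, soundness only needs each vertex of $K$ to have some partner in $H$. Hence the same instances rule out polynomial-time approximation within a factor below two, unless P = NP, for both $\mathsf{GW}_\infty$ and the Gromov–Hausdorff distance on graphs of diameter at most three.

For finite $p$, our gap is only inverse-polynomial. It does not decide whether a polynomial-time approximation scheme exists.

## A Details Omitted from Section 3

Fix $1\le p<\infty$. If $T<0$, then $(F,k)$ is a NO-instance, because $c_p\ge0$. So assume $T\ge0$. Distinct vertices are at distance at most two in $H$ and at least one in $G_2$, so $T\le n(n-1)$. Put

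$$
a=\tfrac12\big(T/n^2\big)^{1/p},\qquad
b=\tfrac12\big(T/n^2+2/n^4\big)^{1/p},\qquad
\gamma=\frac1{\lceil p\rceil\, n^4}.
$$

By Theorem 2, $\mathsf{GW}_p(G_2,H)$ equals $a$ in a YES-instance and is at least $b$ in a NO-instance. Since $0\le 2a<2b\le1$, the mean value theorem gives

$$
2/n^4=(2b)^p-(2a)^p\le 2p\,(b-a),
$$

and so $b-a\ge\gamma$.

Let $r$ be a rational number with $|r-a|\le\gamma/8$, and put $q=r+\gamma/2$. Then $a+3\gamma/8\le q\le b-3\gamma/8$. Thus $(F,k)$ is a YES-instance if and only if $\mathsf{GW}_p(G_2,H)\le q$, and an estimate of the distance with error at most $\gamma/8$ decides this. For rational $p$, binary search finds $r$ in polynomial time.

For an arbitrary real $p$, even a non-computable one, $r$ can be obtained from one further distance computation. Both graphs have diameter at most two, so $T=2(|E(G_2)|-|E(H)|)$, and hence $n-1\le|E(H)|\le|E(G_2)|$. Fix a clique vertex of $G_2$ and delete edges not incident to it until $|E(H)|$ edges remain. The resulting graph $H'$ has diameter at most two, contains the independent set $K$, and yields the same value of $T$. By Theorem 2, $\mathsf{GW}_p(G_2,H')=a$, so any estimate of this distance with error at most $\gamma/8$ serves as $r$.
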